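# A single Long Short-Term Memory network of optimal width for path-dependent plasticity with arbitrary heterogeneity and anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recurrent networks reproduce the homogenized response of selected elastoplastic microstructures, but the evidence is numerical and their size is chosen by trial. This study proves that one network suffices for all microstructures and determines how large it must be. Consider small-strain associative plasticity, cells of effective elastic stiffness at most $\Lambda$, and strain paths of length at most $L$. We construct three stacked Long Short-Term Memory (LSTM) layers with $O(\delta^{-2})$ units which, followed by a feedforward readout, predict the stress of every such cell on every such path within $\delta\Lambda L$. The weights do not depend on the material, and the number of units does not depend on the mesh or the number of load steps. The material enters only through $\exp(O(\delta^{-2}))$ descriptors. Both orders are optimal, without logarithmic loss, already for plane-stress finite element cells made of elastic and isotropically hardening J2 elements. The lower bound on memory holds even for models tailored to one cell.

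## 1. Introduction

The stress in a plastic solid depends on its loading history. Computational homogenization (FE²) retains this history through the plastic variables at every integration point of a cell. A recurrent surrogate replaces them by a hidden state and replaces the cell by a list of descriptors. Its value depends on how far these two reductions can go.

Mozaffar et al. [2] trained gated recurrent networks on cell responses. Motevali Haghighi and Na [1] trained three stacked LSTM layers on J2 materials with varying parameters and on layered anisotropic cells, using the running average of strain as an extra input. They reported errors of 2 and 1 percent, respectively. Other architectures aim at small states [3] or consistency across load resolutions [4]. The number of internal variables is usually found by numerical comparison [5,6].

Several rigorous results are also available. Bhattacharya et al. [7] proved universal approximation jointly in history and microstructure for one-dimensional Kelvin–Voigt materials. Nguyen and Schneider [8] constructed a network for arbitrary linear elastic microstructures. For an ideally plastic material point, Ortiz and Pedregal [9] obtained the sharp error $(2N)^{-1}$ for $N$-piece encodings when the encoder may compress the exact stress history. They noted that the available estimates for tensorial encoders of the input are suboptimal. Exact memory for scalar inputs is studied in [10]. Exponential lower bounds in operator learning are known for general Lipschitz operators [11,12], but these operators need not arise from any material. To our knowledge, the worst-case memory and descriptor requirements of homogenized plasticity have not been determined.

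This study determines both, in three parts. Part 1 proves that a single three-layer LSTM works for all cells, without an averaged-strain input. Part 2 shows that no recurrent model can improve the order of its width. Part 3 does the same for the number of descriptors. The results are analytical, and no simulations are reported.

Section 2 states the problems, and Section 3 gives the mechanical model. Section 4 constructs the network. Section 5 designs the paths and cells for the lower bounds, and Section 6 proves the three results. Macroscopic strains and stresses are vectors in $\mathbb R^m$ in an orthonormal basis, with $m=3$ in the plane and $m=6$ in space. We write $|\cdot|$, $|\cdot|_1$ and $|\cdot|_\infty$ for the Euclidean, sum and maximum norms, and $a_+=\max(a,0)$.

## 2. Problem statements

A *path* is a sequence $\epsilon_0=0,\epsilon_1,\dots,\epsilon_T$. Its *length* is $\sum_t|\Delta\epsilon_t|_1$, where $\Delta\epsilon_t=\epsilon_t-\epsilon_{t-1}$. Increments need not be small. We consider paths of length at most $L$ and cells whose effective elastic stiffness has eigenvalues at most $\Lambda$. A prediction $\hat\sigma_t$ of the homogenized stress $\sigma_t$ has *accuracy* $\delta$ if

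$$|\hat\sigma_t-\sigma_t|_\infty\le\delta\Lambda L$$

at every step of every path considered.

- **Problem I (memory).** Find the least $q$ such that every cell admits a recurrent model of accuracy $\delta$,
$$h_t=\Phi_t(h_{t-1},\epsilon_{t-1},\epsilon_t)\in\mathbb R^q,\qquad \hat\sigma_t=\Psi_t(h_t,\epsilon_t).\tag{1}$$
Here $h_0$ is fixed, $\Phi_t$ is continuous and $\Psi_t$ is arbitrary. An LSTM with $U$ units has $q=2U$. A running average of strain adds $m$ variables.

- **Problem II (heterogeneity and anisotropy).** Find the least $D$ such that one network attains accuracy $\delta$ for all cells, given the path and descriptors $\Upsilon\in\mathbb R^D$. For a fixed finite element mesh, the descriptors must depend continuously on the initial yield stresses.

## 3. Plasticity model and computational homogenization

### 3.1. Associative plasticity with hardening

Let $\tau$ be the local stress, $e(\mathbf u)$ the strain, $e^p$ the plastic strain and $\alpha$ the hardening variable. Starting from zero, the return mapping imposes

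$$\tau=\mathbb C\,(e(\mathbf u)-e^p),\qquad \chi=H\alpha,\qquad(\Delta e^p,-\Delta\alpha)\in N_{\mathcal K}(\tau,\chi)\tag{2}$$

at each step. The elastic domain $\mathcal K$ is closed and convex and contains the origin, and $N_{\mathcal K}$ is its normal cone. Isotropic hardening J2 plasticity is the case

$$\mathcal K=\{(\tau,\chi):|\operatorname{dev}\tau|\le\kappa_0+\chi\}.$$

Anisotropic yield surfaces and linear kinematic hardening also have this form. Without hardening, $\chi$ is omitted.

The data $\mathbb C,H,\mathcal K$ may vary measurably over the solid part of a cell of unit volume, which may contain voids. Within each cell the moduli are bounded and uniformly positive definite. No common bound on their contrast is assumed.

### 3.2. Homogenization method

Write $\mathbf u=\epsilon\mathbf x+\tilde{\mathbf u}$. The fluctuation $\tilde{\mathbf u}$ vanishes on the boundary or is periodic, and may be restricted to a finite element space. Let $\mathcal H$ be the Hilbert space of fields $Z=(\tau,\chi)$ with $\int\tau:e(\tilde{\mathbf u})=0$ for all fluctuations, normed by

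$$\|Z\|^2=\int\tau:\mathbb C^{-1}\tau+\chi\cdot H^{-1}\chi .$$

Let $K\subset\mathcal H$ consist of the fields lying pointwise in $\mathcal K$. Define $B:\mathbb R^m\to\mathcal H$ through its adjoint $B^*Z=\int\tau$. Then $B^*B$ is the effective elastic stiffness, so $\|B\|^2\le\Lambda$.

Test (2) with $Y-Z_t$ for $Y\in K$ and integrate. The fluctuation drops out, leaving $\langle B\Delta\epsilon_t-\Delta Z_t,Y-Z_t\rangle\le0$. Therefore

$$Z_t=\operatorname{Proj}_K(Z_{t-1}+B\Delta\epsilon_t),\qquad Z_0=0,\qquad\sigma_t=B^*Z_t.\tag{3}$$

This is Moreau's classical formulation [13], which also defines the stress in perfect plasticity. It gives $|\sigma_t|\le\Lambda L$. A change of units allows any convenient values of $\Lambda$ and $L$.

The following estimate is classical [13,14]. We include its proof for completeness.

**Lemma 1.** *Let $\Lambda=L=1$. If two paths with $T$ steps satisfy $|\epsilon_t-\epsilon'_t|\le\rho$ for all $t$, then $|\sigma_T-\sigma'_T|\le\rho+2\sqrt\rho$.*

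*Proof.* Put $p_t=B\epsilon_t-Z_t$. By (3), $\Delta p_t$ is normal to $K$ at $Z_t$. Since $Z_{t-1}\in K$, we also have $\|\Delta p_t\|\le|\Delta\epsilon_t|$. For $d_t=p_t-p_t'$, monotonicity of the normal cone gives

$$\tfrac12\|d_t\|^2-\tfrac12\|d_{t-1}\|^2\le\langle\Delta d_t,d_t\rangle\le\langle\Delta d_t,B(\epsilon_t-\epsilon'_t)\rangle\le\rho\|\Delta d_t\|.$$

Summation yields $\|d_T\|^2\le4\rho$. Finally, $Z_T-Z_T'=B(\epsilon_T-\epsilon_T')-d_T$. ∎

## 4. Deep neural network

In this section $\Lambda=L=1$. Define the accumulated positive and negative increments and the accumulated length by

$$X_t=\sum_{i\le t}\big((\Delta\epsilon_i)_+,(-\Delta\epsilon_i)_+\big)\in\mathbb R^{2m},\qquad s_t=\sum_{j=1}^{2m}X_{t,j}.$$

The strain is the difference of the two halves of $X_t$. Every coordinate of $X_t$ is nondecreasing, so the set of visited points determines their order. As in [9], accumulated length serves as the sampling variable.

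Fix an integer $n\ge1$ and put $X_{t,0}=0$. The network stores the features

$$F_{k,j}=\min_{0\le t\le T}\big(X_{t,j}+|s_t-k/n|\big),\qquad0\le k\le n,\quad0\le j\le2m.\tag{4}$$

**Lemma 2.** *For any cell and any two paths, possibly with different numbers of steps,*

$$|\sigma_T-\sigma'_{T'}|\le\rho+2\sqrt\rho,\qquad\rho=2\sqrt m\,\big(1/n+2|F-F'|_\infty\big).$$

*Proof.* Since $|X_{i,j}-X_{t,j}|\le|s_i-s_t|$, definition (4) implies

$$|F_{k,j}-X_{t,j}|\le|s_t-k/n|\quad\text{for all }t.\tag{5}$$

Let $\beta=|F-F'|_\infty$. Call $(t,t')$ *matched* if $|X_t-X'_{t'}|_\infty\le1/n+2\beta$.

Given $t$, choose $k$ with $|s_t-k/n|\le1/(2n)$. Then $F'_{k,0}\le1/(2n)+\beta$, so some $t'$ satisfies $|s'_{t'}-k/n|\le1/(2n)+\beta$. By (5), $(t,t')$ is matched. By symmetry, every index of either path has a partner.

We next put the partners in order; see [16] for related comparisons of Hausdorff and Fréchet distances. Suppose $a\le b$, $a'\le b'$, and both $(a,b')$ and $(b,a')$ are matched. For $a\le t\le b$ and $a'\le t'\le b'$ we have, componentwise,

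$$X_a-X'_{b'}\le X_t-X'_{t'}\le X_b-X'_{a'}.$$

Thus every pair in this rectangle is matched.

Now let $(t,t')\ne(T,T')$ be matched. The rectangle property gives three cases.

- If $t+1$ has a partner at most $t'$, then $(t+1,t')$ is matched.
- If $t'+1$ has a partner at most $t$, then $(t,t'+1)$ is matched.
- Otherwise both successors exist, with partners at least $t'+1$ and $t+1$, respectively. Then $(t+1,t'+1)$ is matched.

Hence matched pairs lead from $(0,0)$ to $(T,T')$ without skipping an index. Along this sequence each path is modified only by repeated entries, which change neither its length nor its final stress. Matched strains differ by at most $\rho$, so Lemma 1 applies. ∎

Three stacked recurrent layers with activation $a\mapsto a_+$ (ReLU) and zero initial states compute (4) exactly.

1. The first layer has $6m$ units:
$$a_t^\pm=(\pm\epsilon_t)_+,\quad d_t^\pm=\big(\pm(\epsilon_t-a^+_{t-1}+a^-_{t-1})\big)_+,\quad Y_t^\pm=(Y^\pm_{t-1}+d^\pm_{t-1})_+.$$
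Then $X_t=(Y_t^++d_t^+,\,Y_t^-+d_t^-)$.

2. The second layer has $2m+n+1$ units. It copies $X_t$ and computes $R_{t,k}=(s_t-k/n)_+$.

3. The third layer has two units for each $(k,j)$:
$$P_t=(P_{t-1}+Q_{t-1})_+,\qquad Q_t=(s_t-2R_{t,k}-X_{t,j}-P_{t-1}-Q_{t-1})_+.$$

The sum $P_t+Q_t$ is the running maximum of $s_t-2R_{t,k}-X_{t,j}$. Since $s_t-2R_{t,k}=k/n-|s_t-k/n|$, we obtain $F_{k,j}=k/n-P_T-Q_T$.

Each ReLU unit can be replaced by one standard LSTM unit [15],

$$c_t=f_tc_{t-1}+i_t\tilde c_t,\qquad h_t=o_t\tanh c_t.$$

Let $a$ be the argument of the ReLU, with every incoming hidden value replaced by $h/\eta$. With $\operatorname{sig}$ the logistic function, choose

$$f_t=\operatorname{sig}(-1/\eta),\quad i_t=\operatorname{sig}(a/\eta),\quad\tilde c_t=\tanh(\eta a),\quad o_t=\operatorname{sig}(1/\eta).\tag{6}$$

As $\eta\to0$, we have $f_t\to0$, $o_t\to1$ and $i_t\tilde c_t/\eta\to a_+$, uniformly for bounded $a$. By induction over layers and steps, $h_t/\eta$ converges to the ReLU state. The convergence is uniform over paths of length at most one with a bounded number of steps.

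## 5. Design of loading paths and microstructures

The lower bounds require a cell that stores $M$ independent numbers of order one along a path of length $O(M)$. We first construct a finite-dimensional law of the form (3) with this property. We then realize it by a J2 cell. Here $m=3$, and superscripts denote components.

### 5.1. Generation of loading paths

Let $M=2^\ell$ with $\ell\ge2$, and put $N=M/2$. For $0\le k<M$, let $a_j(k)=1$ if the $j$th binary digit of $k$ is one, and $a_j(k)=-1$ otherwise. The least significant digit has $j=1$.

The state is $z=(y,w,g,r)$, with the Euclidean norm. The vector $y\in\mathbb R^\ell$ acts as a binary counter, $w\in\mathbb R$ triggers writing, $g\in\mathbb R^M$ stores the numbers, and $r$ is used for reading. Set

$$B\epsilon=\big(\epsilon^1(2^{-j/4})_{j=1}^\ell,\ \epsilon^2,\ 0,\ \epsilon^3\mathbf e\big),$$

where $\mathbf e$ is a unit vector in the space of $r$. Then $\|B\|^2<5/2$.

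With $v_j=2^{-j/2}y_j$, the set $K$ is defined by

$$|v_j|\le8,\qquad|\nu_k\cdot z|\le25\ell,\qquad\text{where }\ \nu_k\cdot z=\sum_ja_j(k)v_j+w-g_k,\tag{7}$$

together with *reading constraints* chosen in Section 6. These involve only $(g,r)$ and hold whenever $g\in[0,1]^M$ and $r=0$.

Call a state *safe* if $|v|_\infty\le8$, $0\le w\le25\ell-|v|_1$ and $g\in[0,1]^M$. Safe states satisfy (7). We repeatedly use the following fact: if the projection onto a superset of $K$ lies in $K$, it is the projection onto $K$.

**Lemma 3.** *For each $\lambda\in[0,1]^M$ there is a path of length at most $900M$ that ends in a safe state with $g=\lambda$ and $r=0$. It depends continuously on $\lambda$ and has a fixed number of steps, at most $9M+1$.*

*Moreover, there is a fixed step $t_*$ such that the path up to $t_*$ depends only on $(\lambda_k)_{k<N}$, the later increments depend only on $(\lambda_k)_{k\ge N}$, and*

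$$\epsilon_{t_*}=\Big(0,\ 23\ell+\sum_{k<N}\lambda_k,\ 0\Big).$$

*Proof.* First raise $w$ elastically to $25\ell$. Then perform one cycle for each $k=0,\dots,M-1$. Each cycle starts with $\epsilon^1=0$, $|v|_\infty\le2$, $w=25\ell-|v|_1$ and $g_k=0$.

Let $J=J(k)$ be the largest $j\le\ell$ such that $2^{j-1}$ divides $k$. For $k\ge1$, the digits of $k$ and $k-1$ above position $J$ agree. The cycle has five stages.

1. Decrease $\epsilon^2$ by $23J$.
2. For $j=J,\dots,1$, set $\epsilon^1$ first to $2^{3j/4}(8-2a_j(k))$ and then to $2^{3j/4}(-8-2a_j(k))$. Finally set $\epsilon^1=0$.
3. Change $\epsilon^2$ to restore $w=25\ell-|v|_1$.
4. Increase $\epsilon^2$ by $\lambda_k|\nu_k|^2$, where $|\nu_k|^2<3$.
5. Decrease $\epsilon^2$ by $\lambda_k$.

*Setting the counter.* Stage 1 leads to a safe state and is elastic. Stage 2 uses the nested reversals familiar from scalar hysteresis [17]. For now impose only $|v_j|\le8$. The offset $o_j=v_j-2^{-3j/4}\epsilon^1$ changes only when $v_j$ is clipped.

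The first move at level $j$ leaves $o_j\le2a_j(k)$. The second then forces $v_j=-8$, so $o_j=2a_j(k)$. Coordinates $i>j$ are not clipped, because

$$|v_i|\le2+10\cdot2^{-3(i-j)/4}<8.$$

At the end, $v_j=2a_j(k)$ for $j\le J$, and the higher coordinates have their previous values. During this stage $|v|_1$ exceeds its starting value by at most

$$8J+10\sum_{i\ge1}2^{-3i/4}<8J+15\le23J.$$

All these states are therefore safe, and ignoring the other constraints was justified. Stage 3 is again elastic.

*Writing.* Stage 4 will lower $a_j(k)v_j$ by $\lambda_k2^{-j}$. Coordinate $j$ is reset every $2^{j-1}$ cycles, and its digit is constant between resets. By induction, $3/2\le a_j(k)v_j\le2$ before and after stage 4.

In particular, $\nu_k\cdot z=25\ell$ before stage 4. Projecting the trial state onto the half-space $\nu_k\cdot z\le25\ell$ subtracts exactly $\lambda_k\nu_k$. This produces the stated change in $v$, sets $g_k=\lambda_k$, and leaves $w=25\ell-|v|_1+\lambda_k$. Any $k'\ne k$ differs from $k$ in a digit, so

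$$-25\ell\le\nu_{k'}\cdot z\le|v|_1-3+w<25\ell.$$

The projected state thus lies in $K$. Stage 5 is elastic and restores the starting conditions for the next cycle.

*Length.* A cycle has $2J+5$ steps and length at most

$$48J+32\sum_{j\le J}2^{3j/4}+4\le132\cdot2^{3J/4}.$$

The value $J=j<\ell$ occurs $M2^{-j}$ times, and $J=\ell$ occurs twice. Hence $\sum_kJ(k)<2M$ and

$$\sum_k2^{3J(k)/4}\le M\Big(1+\sum_{j\ge1}2^{-j/4}\Big)<6.3M.$$

Adding the initial move of length $25\ell\le13M$ gives the stated bounds.

Finally, let $t_*$ be the end of stage 3 in cycle $N$. Since $J(N)=\ell$, at that step $v_j=2a_j(N)$ and $w=23\ell$, whatever was written before. The later increments are therefore independent of $(\lambda_k)_{k<N}$. Each earlier write increased $\epsilon^2-w$ by $\lambda_k$, which gives $\epsilon_{t_*}$. ∎

### 5.2. Generation of anisotropic microstructures

A *J2 cell* will mean a plane-stress cell of linear triangular elements on the unit square, with linear displacement boundary conditions. Every element has a positive definite, possibly anisotropic, elastic tensor. It is either elastic or obeys J2 plasticity with positive isotropic hardening.

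The next construction adapts ideas from the synthesis of elastic networks, including the insertion of nodes at crossings [18,19].

**Lemma 4.** *Let $B\in\mathbb R^{p\times3}$, and let $K$ be given by finitely many constraints $|\nu_k\cdot z|\le b_k$ with $b_k>0$. Suppose none of the linear forms*

$$\phi_i(\epsilon,\zeta)=\Big(B\epsilon-\sum_k\zeta_k\nu_k\Big)_i$$

*vanishes identically. Then there are J2 cells on a fixed mesh, indexed by $\eta\in(0,1)$, with effective stiffness at most $(\|B\|+C\sqrt\eta)^2$, whose stresses differ from those of the law $(B,K)$ by at most $C\sqrt\eta$.*

*Each $b_k$ enters only through a proportional initial yield stress. The constant $C$ is uniform over paths of bounded length and bounded number of steps, and over $b_k$ in compact subsets of $(0,\infty)$.*

*Proof. Step 1: a linkage.* Prescribe the displacement $\epsilon\mathbf x$ at the corners, among them $O=(0,0)$, $A_1=(1,0)$ and $A_2=(0,1)$. Add interior nodes successively, joining each to two earlier nodes by non-collinear bars. A bar is either a *link*, with zero linearized elongation, or the $k$th *slider*, with elongation $\zeta_k$. All displacements are then uniquely determined linear functions of $(\epsilon,\zeta)$.

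We keep the bars in general position: no bar passes through a node, and no three bars cross at a point. This excludes only finitely many lines for each new node.

Link a first node $G$ to $O$ and $A_1$. After subtracting an infinitesimal rotation, $O$ and $G$ are at rest. Say that a node *displays* a nonzero linear form $\phi$ if its displacement is $\phi$ times a fixed nonzero vector. A node linked to a resting node, and linked to $P$ in direction $\mathbf t$, displays $\mathbf t\cdot\mathbf u(P)$ whenever this form is nonzero.

The displacements of $A_1$ and $A_2$ determine $\epsilon$. We can therefore display a basis of the forms in $\epsilon$. A node linked to $G$ and joined to $O$ by slider $k$ displays $\zeta_k$.

Next suppose $P$ and $P'$ display independent forms $\phi$ and $\phi'$. Link a generic node $Q$ to both, in directions $\mathbf t$ and $\mathbf t'$. Then $\mathbf t\cdot\mathbf u(Q)=c\phi$ and $\mathbf t'\cdot\mathbf u(Q)=c'\phi'$ with $cc'\ne0$. Given $aa'\ne0$, the vector $\mathbf d=(a/c)\mathbf t+(a'/c')\mathbf t'$ satisfies

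$$\mathbf d\cdot\mathbf u(Q)=a\phi+a'\phi'.$$

The line through $Q$ in direction $\mathbf d$ misses at least one of $O$ and $G$. Link the new node $Q+s\mathbf d$ to $Q$ and to that resting node. Since $\mathbf d$ is parallel to neither bar at $Q$, general position is preserved for all sufficiently small $s>0$. The new node displays $a\phi+a'\phi'$. By induction, every nonzero form can be displayed.

For each $i$, link a generic new node to $O$ and $G$, so that it is at rest. Join it by an additional bar, the $i$th *spring*, to a node displaying $\phi_i$. This spring has elongation $\gamma_i\phi_i$ with $\gamma_i\ne0$.

Insert a node at every crossing. A divided slider or spring keeps its role on one piece, and its other pieces become links. Each crossing adds two displacement components and two links that determine them. The map from interior displacements to elongations of links and sliders thus remains square and invertible. By transposition, arbitrary spring forces extend uniquely to bar forces in equilibrium at all interior nodes.

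*Step 2: the cell.* Complete the bars to a triangulation of the square, and divide each triangle into three at its centroid. Each bar can now be assigned its own adjacent element $E$. For a bar of length $l$ and unit direction $\mathbf t$, write

$$\tau_E=f\frac{l}{|E|}\,\mathbf t\otimes\mathbf t+\tau_E^\perp,\qquad\tau_E^\perp:(\mathbf t\otimes\mathbf t)=0.$$

The virtual work of the first term is $f$ times the elongation of the bar. In unassigned elements put $\tau_E^\perp=\tau_E$.

Give the element of slider $k$ the J2 law with $\kappa_0=\sqrt{2/3}\,(l/|E|)\,b_k$. All other elements are elastic. For an equilibrated field $Z$, let $z_i$ be $\gamma_i$ times the force in spring $i$. Put $|Z|_\perp^2=\sum|\tau_E^\perp|^2+\sum\chi_E^2$. Choose the positive definite element compliances and hardening moduli so that

$$\|Z\|_\eta^2=|z|^2+\eta\sum_{\text{links, sliders}}f^2+\eta^{-1}|Z|_\perp^2.\tag{8}$$

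By Step 1, $Z\mapsto z$ is a bijection from the subspace $\mathcal H_0=\{|Z|_\perp=0\}$ onto $\mathbb R^p$. Let $\bar\tau(Z)$ denote the average stress and $f_k$ the force in slider $k$. On $\mathcal H_0$, virtual work with the displacements of Step 1 gives

$$z\cdot\Big(B\epsilon-\sum_k\zeta_k\nu_k\Big)+\sum_kf_k\zeta_k=\bar\tau(Z)\cdot\epsilon\quad\text{for all }(\epsilon,\zeta).$$

Thus $\bar\tau(Z)=B^*z$ and $f_k=\nu_k\cdot z$. A field in $\mathcal H_0$ satisfies the yield conditions exactly when $z\in K$.

The space of equilibrated fields is finite-dimensional and independent of $\eta$. A linear map vanishing on $\mathcal H_0$ is therefore bounded by $C|Z|_\perp$. It follows that

$$|\bar\tau(Z)-B^*z|\le C|Z|_\perp,\qquad\operatorname{dist}(z,K)\le C|z|\,|Z|_\perp,\tag{9}$$

the second inequality holding for fields that satisfy the yield conditions. Indeed, these give $|\nu_k\cdot z|\le b_k+C|Z|_\perp$, and we scale $z$ toward the origin. The stiffness bound follows from (8) and the first inequality in (9).

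*Step 3: the error.* Let $z_t$ solve (3) for $(B,K)$, and let $Z_t\in\mathcal H_0$ correspond to it. Then $z_t$ minimizes

$$\Pi_0(z)=\tfrac12|z-z_{t-1}|^2-(z-z_{t-1})\cdot B\Delta\epsilon_t$$

over $K$. One step of the cell, started from $Z_{t-1}$, gives the admissible minimizer $Y$ of

$$\Pi_\eta(Z)=\tfrac12\|Z-Z_{t-1}\|_\eta^2-\bar\tau(Z-Z_{t-1})\cdot\Delta\epsilon_t.$$

Since $\Pi_\eta(Y)\le0$, the norm $\|Y\|_\eta$ is bounded. By (8) and (9),

$$\Pi_\eta(Y)\ge\Pi_0(z_t)+\frac{|Y|_\perp^2}{2\eta}-C|Y|_\perp\ge\Pi_0(z_t)-C\eta,$$

whereas $\Pi_\eta(Z_t)\le\Pi_0(z_t)+C\eta$. Strong convexity gives $\|Y-Z_t\|_\eta\le C\sqrt\eta$. Projections are nonexpansive, so these errors at most add over the steps. The stiffness bound converts this into the stress estimate. ∎

## 6. Results and proofs

### 6.1. Part 1: A single network for all microstructures

**Theorem 1.** *Let $0<\delta\le1$ and $n=\lceil100\sqrt m\,\delta^{-2}\rceil$. There are*

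$$D\le(4m)^{(2m+1)n}$$

*fixed test paths and a network of three stacked ReLU recurrent layers with*

$$U=8m+(4m+3)(n+1)$$

*units in total, followed by a feedforward ReLU readout, with the following property. For any cell of Section 3, let $\Upsilon\in\mathbb R^{mD}$ list its final stresses on the test paths. Given $\Upsilon$, the network has accuracy $\delta$ on all paths, with any number of steps. No weight depends on the cell.*

*For every $T$, the same holds on paths with at most $T$ steps using three standard LSTM layers with the same number $U$ of units.*

*Proof.* Take $\Lambda=L=1$. Choose a maximal family of test paths whose features $F^1,\dots,F^D$ are pairwise more than $1/n$ apart in the maximum norm.

To bound $D$, put $n'=(2m+1)n$ and associate with each path the set of lattice points $\{\lfloor n'X_t\rfloor\}$. By (4), paths with the same set have features within $(1+2m)/n'=1/n$. Each such set contains the origin and lies on an increasing lattice path with $n'$ unit steps. There are at most $(2m)^{n'}2^{n'}$ such sets, which proves the bound.

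Let $\Upsilon_i$ be the stress on test path $i$. Use the layers of Section 4 and the componentwise readout

$$\hat\sigma^a=\min_{1\le i\le D}\Big[\Upsilon_i^a+2n\big(|F-F^i|_\infty-1/n\big)_+\Big].\tag{10}$$

This is a variant of McShane's extension formula [20]. It consists of affine maps, maxima and minima, so a ReLU network computes it exactly.

If $|F-F^i|_\infty\le2/n$, Lemma 2 applies with $\rho\le10\sqrt m/n\le\delta^2/10$ and gives $|\Upsilon_i-\sigma|\le3\delta/4$. By maximality, some $i$ satisfies $|F-F^i|_\infty\le1/n$. Hence $\hat\sigma^a\le\sigma^a+3\delta/4$.

Conversely, every term of (10) with $|F-F^i|_\infty\le2/n$ is at least $\sigma^a-3\delta/4$. Every other term is at least $-1+2\ge\sigma^a$. Thus $|\hat\sigma-\sigma|_\infty\le3\delta/4$. Applying this to each initial segment of the path proves the first assertion.

The readout is $2n$-Lipschitz in $F$, uniformly in $\Upsilon$. For given $T$, a sufficiently small $\eta$ in (6) changes the output by at most $\delta/8$. ∎

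Two consequences connect the theorem with the setting of [1].

First, suppose the cells are indexed by a compact set of material or geometric parameters, and the response to each fixed path is continuous in these parameters. A feedforward network approximates the map from the parameters to $\Upsilon$ within $\delta/8$ [21]. Since (10) is 1-Lipschitz in $\Upsilon$, the original parameters can serve as descriptors, with the same recurrent layers.

Second, suppose the paths have $T$ steps and depend Lipschitz-continuously on $d$ bounded parameters, as polynomial loading paths do. The test paths may then be chosen among their initial segments. Only $O(T\delta^{-2d})$ are needed, with a constant depending on the family of paths but not on the cell.

### 6.2. Part 2: Optimality of the memory

We use a form of the Borsuk–Ulam argument that is standard in the theory of nonlinear widths [22].

**Lemma 5.** *If $f:[0,1]^N\to\mathbb R^d$ is continuous and $d<N$, there are $\lambda,\lambda'$ with $f(\lambda)=f(\lambda')$ and $|\lambda_k-\lambda_k'|=1$ for at least $N-d$ indices.*

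*Proof.* Identify the sphere $S^d$ with the polynomials $p$ of degree at most $d$ whose coefficient vector has unit norm. Each has at most $d$ zeros. The $(d+1)$th smallest of $|p(1)|,\dots,|p(N)|$ is therefore continuous and positive on $S^d$, hence at least some $c>0$. Let $\lambda_k(p)$ be $\tfrac12+p(k)/(2c)$, clipped to $[0,1]$. The Borsuk–Ulam theorem gives $p$ with $f(\lambda(p))=f(\lambda(-p))$. This pair has the required property. ∎

**Theorem 2.** *There are absolute constants $c_0,\delta_0>0$ with the following property. For all $\Lambda,L>0$ and $0<\delta\le\delta_0$, there is a J2 cell of effective stiffness at most $\Lambda$ for which every model (1) of accuracy $\delta$ has*

$$q\ge c_0\delta^{-2}.$$

*This holds even if accuracy is required only on paths with at most $\delta^{-2}$ steps. It also holds for arbitrary, possibly discontinuous, updates of a state consisting of $q$ bits.*

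*Proof.* Let $M$ be the largest power of two not exceeding $(3\cdot10^5\,\delta)^{-2}$. It is large when $\delta_0$ is small. Choose units in which

$$\Lambda=3,\qquad L=1000M,\qquad\text{so that}\quad\delta\Lambda L\le\sqrt M/100.\tag{11}$$

In Section 5.1 take $r\in\mathbb R^N$, $\mathbf e=(1,\dots,1)/\sqrt N$, and the reading constraints

$$|g_k+g_{k+N}+r_k|\le2,\qquad0\le k<N.$$

Every state coordinate occurs in a constraint, so Lemma 4 applies. It gives a J2 cell of stiffness at most 3 that reproduces this law within $\sqrt M/1000$ on paths of length at most $L$ with at most $10M\le\delta^{-2}$ steps.

Append to the path of Lemma 3 one step raising $\epsilon^3$ to $\sqrt N$. The trial state has $r_k=1$ for all $k$. Projection onto the reading constraints subtracts

$$\mu_k=\tfrac13(\lambda_k+\lambda_{k+N}-1)_+$$

from each of $g_k$, $g_{k+N}$ and $r_k$. The result is safe, so it is the projection onto $K$.

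Choose the second half of $\lambda$ to be the indicator of a set $S\subset\{0,\dots,N-1\}$. The final stress of the law then satisfies

$$\sigma^3=\sqrt N-\frac1{3\sqrt N}\sum_{k\in S}\lambda_k.\tag{12}$$

The loading after $t_*$ can thus ask for any subset sum of the numbers stored before $t_*$.

Suppose $q+1\le N/2$. Apply Lemma 5 to the continuous map

$$(\lambda_k)_{k<N}\longmapsto(h_{t_*},\epsilon^2_{t_*})\in\mathbb R^{q+1}.$$

We obtain two histories with the same hidden state and strain at $t_*$, whose stored numbers differ by one in at least $N/2$ positions. After exchanging the histories if necessary, the set $S=\{k:\lambda_k=1,\ \lambda'_k=0\}$ has at least $N/4$ elements.

Continue both histories with this $S$. By Lemma 3 their later strains coincide, so the model predicts the same final stress. By (12), the stresses of the law differ by at least $\sqrt N/12$. The stresses of the cell therefore differ by more than $\sqrt M/50$, which contradicts (11). Hence $q\ge M/4$.

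For the last assertion we use the Gilbert–Varshamov construction. By Hoeffding's inequality, a Hamming ball of radius $N/4$ occupies at most a fraction $e^{-N/8}$ of $\{0,1\}^N$. Greedy selection gives at least $e^{N/8}$ words at mutual distance at least $N/4$.

On these words $\epsilon_{t_*}$ takes at most $N+1$ values. If $(N+1)2^q<e^{N/8}$, two words share both state and strain. The preceding argument applies with $|S|\ge N/8$, because

$$\sqrt N/24-2\sqrt M/1000>\sqrt M/50.$$

Thus $q\ge M/16$ for large $M$. ∎

The cell in this proof has only $O(M)$ plastic elements. At the stated accuracy, no surrogate reduces its number of plastic variables by more than a constant factor.

### 6.3. Part 3: Optimality of the number of descriptors

**Theorem 3.** *With $c_0,\delta_0$ suitably chosen and $0<\delta\le\delta_0$, there is a family of J2 cells of effective stiffness at most $\Lambda$, differing only in their initial yield stresses, with the following property. Suppose some rule predicts their stresses with accuracy $\delta$ from the path and $D$ descriptors. If the descriptors are real and continuous in the yield stresses, or are arbitrary bits, then*

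$$D\ge\exp(c_0\delta^{-2}).$$

*Paths with at most $\delta^{-2}$ steps suffice for this conclusion.*

*Proof.* Keep $M$ and the units (11). As above, choose $\mathcal C\subset\{0,1\}^M$ with $|\mathcal C|\ge e^{M/8}$ and mutual distances at least $M/4$. For $\omega\in\mathcal C$, define the unit vector $\xi_\omega=(2\omega-\mathbf 1)/\sqrt M$. For distinct words,

$$\xi_{\omega'}\cdot\omega=\xi_{\omega'}\cdot\omega'-\frac{|\omega-\omega'|_1}{\sqrt M}\le\xi_{\omega'}\cdot\omega'-\frac{\sqrt M}4.\tag{13}$$

In Section 5.1 take $r\in\mathbb R$ and $\mathbf e=1$. For $\theta\in[0,1]^{\mathcal C}$, impose the reading constraints

$$|\xi_\omega\cdot g+r|\le b_\omega:=\xi_\omega\cdot\omega+\sqrt M\,(1+\theta_\omega/4),\qquad\omega\in\mathcal C.$$

They hold for $g\in[0,1]^M$ and $r=0$, since $b_\omega\ge\sqrt M$. Lemma 4 realizes all these laws within $\sqrt M/1000$ on one mesh, with common elastic and hardening moduli and stiffness at most 3.

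Follow the path of Lemma 3 with $\lambda=\omega$, and then raise $\epsilon^3$ to $5\sqrt M/4$. Projection onto the constraint indexed by $\omega$ gives

$$g=\omega-\mu\xi_\omega,\qquad r=5\sqrt M/4-\mu,\qquad\mu=(1-\theta_\omega)\sqrt M/8.$$

Each coordinate of $g$ moves into $[0,1]$ by at most $1/8$, so the state is safe. For $\omega'\ne\omega$, the bound $r\ge\sqrt M$ and (13) give

$$0\le\xi_{\omega'}\cdot g+r\le\xi_{\omega'}\cdot\omega'+\sqrt M-\mu(1+\xi_{\omega'}\cdot\xi_\omega)\le b_{\omega'}.$$

This state is therefore the projection onto $K$, and

$$\sigma^3=(9+\theta_\omega)\sqrt M/8.$$

Suppose $D<|\mathcal C|$. Then two vectors $\theta,\theta'$ have the same descriptors and differ by one in some coordinate $\omega$. This follows from Lemma 5 for continuous descriptors, and from counting the vertices of the cube for bits.

The rule predicts the same stress for both cells on the path indexed by $\omega$. Their true stresses differ by at least $\sqrt M/8-2\sqrt M/1000>\sqrt M/50$, contradicting (11). Hence $D\ge e^{M/8}$. ∎

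The bits in Theorem 3 may be the stored weights of a network trained separately for each cell. Separate training therefore does not avoid the exponential bound.

## 7. Conclusion

Three stacked LSTM layers with material-independent weights, followed by a fixed readout, approximate homogenized associative plasticity for arbitrary heterogeneity and anisotropy. For plane problems, Problems I and II have the answers

$$q=\Theta(\delta^{-2}),\qquad D=\exp\big(\Theta(\delta^{-2})\big).$$

Equivalently, the best worst-case stress error with $q$ state variables is of order $\Lambda L/\sqrt q$. In the worst case, sharing one memory among all materials costs only a constant factor over designing a model for each cell. The exponential cost lies in the description of the material and in the readout that processes it.

These statements are asymptotic, and the constants have not been optimized. The error is measured against $\Lambda L$, so it is not directly comparable with the test percentages in [1]. The weights are constructed, and no claim is made that gradient descent finds them. The cells in the lower bounds have high contrast, strong anisotropy and small positive hardening. The optimal orders under fixed bounds on contrast and hardening are not determined here.
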